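\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dv}{{\rm div}}
\newcommand{\ra}{\rightarrow}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
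\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Holomorphic tensors on congruence covers]{Holomorphic tensors,
plurigenera, and polynomial periodicity of congruence covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur showed that the Hodge numbers $h^{q,0}$ of branched congruence covers
are quasi-polynomials in the level $N$. We prove the same, for large $N$, for
holomorphic tensors of every symmetry type, in any dimension and for any
branch divisor. This includes plurigenera and symmetric differentials. It
follows from a structure theorem for the multiplicities of characters. The
jump loci of such tensors need not be unions of translated subtori, and the
proof relies on the Mordell-Lang theorem and on heights. For the $m$-th
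plurigenus we obtain a period independent of $m$ and the range $N\ge Cm$, which
is optimal up to the constant. The Kodaira dimension is eventually periodic,
while the canonical volume need not be a quasi-polynomial. We also construct
nonsingular models all of whose Hodge numbers $h^{p,q}$ are quasi-polynomials
for large $N$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Motivation.} The classical birational invariants of a nonsingular
projective variety are the dimensions of its spaces of holomorphic covariant
tensors. Alternating tensors give the numbers $h^{q,0}$. In \cite{B}, Budur
determined how these behave in the tower of congruence covers branched along a
divisor, by means of a structure theorem for unitary local systems of rank one.
The other tensors, among them the pluricanonical forms on which birational
classification rests, are not pieces of the cohomology of a local system. Our
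purpose is to prove a structure theorem and polynomial periodicity for all of
them.

\medskip

\noindent{\bf Congruence covers and polynomial periodicity.} Let $X$ be a
nonsingular complex projective variety of dimension $n$, let
$D=\cup_{i\in S}D_i$ be any divisor on $X$, and put $U=X-D$. Fix a quotient $H$
of $H_1(U,\bZ)$, of rank $r$ and with torsion subgroup $F$. For $N\ge1$ let
$U_N\ra U$ be the unramified cover with group $G_N=H/NH$. Let $\pi_N:X_N\ra X$
be the normalization of $X$ in $U_N$, and $f_N:Y_N\ra X$ any nonsingular
projective model of $X_N$ mapping to $X$. The congruence covers are the case
$H=H_1(U,\bZ)$. The case $H=\bZ$ includes the cyclic covers $z^N=g(x)$.

\begin{df} (a) A function on $\bZ^k$ is a {\it quasi-polynomial of period $e$}
if it is a polynomial on each coset of $e\bZ^k$. A function of $N$ is an {\it
eventual quasi-polynomial} if it agrees with a quasi-polynomial for all large
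$N$.

(b) A subset of $\bZ^k$ is {\it semilinear} if it is a finite union of sets,
each defined by finitely many linear inequalities and congruences with integer
coefficients. A function is {\it semilinear} if its graph is.
\end{df}

For a partition $\lambda$ let $\bS^\lambda$ be the corresponding Schur functor.
Fix a vector bundle $\cE$ on $X$, the main case being $\cE=\cO_X$, and set
$$h^\lambda(N)=h^0(Y_N,\bS^\lambda\Omega^1_{Y_N}\otimes f_N^*\cE).$$
This number does not depend on the model $Y_N$. For $\cE=\cO_X$, the partitions
$(1^q)$, $(m)$ and $(m^n)$ give $h^{q,0}(Y_N)$, $h^0(Y_N,\Sym^m\Omega^1_{Y_N})$
and the plurigenus $P_m(Y_N)$.

\begin{thm}\label{pp} For every $\lambda$ and $\cE$, the function
$h^\lambda(N)$ is an eventual quasi-polynomial of degree at most $r$.
\end{thm}

For $h^{q,0}$ of congruence covers this is \cite{B}-Theorem 1.8, which holds
for all $N$ and extends the results of E. Hironaka \cite{Hi} and Sakuma
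\cite{Sa} on surfaces. For other tensors one has to exclude small $N$. For
instance, the Fermat curve of degree $N$ has $P_2=3N(N-3)/2$ only when $N\ge4$.

\medskip

\noindent{\bf Canonical stratifications.} A character $\chi\in\Hom(H,S^1)$
corresponds to a pair $(L_\chi,\alpha_\chi)\in\Pic(X)\times[0,1)^S$ with
$c_1(L_\chi)=\alpha_\chi\cdot[D]$ in $H^2(X,\bR)$ (\cite{B}-Theorem 1.2). Here
$\alpha\cdot D=\sum\alpha_iD_i$. Let $G_N^*$ be the group of characters with
$\chi^N=1$. For $\chi\in G_N^*$ let $h^\lambda(N,\chi)$ be the multiplicity of
$\chi$ in $H^0(Y_N,\bS^\lambda\Omega^1_{Y_N}\otimes f_N^*\cE)$, and define
$$V^\lambda_i:=\{(N,\chi): \chi\in G_N^*,\ h^\lambda(N,\chi)\ge i\}.$$
By a {\it coset} we mean a translate in $\Pic(X)$ of an abelian subvariety of
$\Pic^0(X)$. For a coset $\cU$ and a set $P\subset\bZ\times\bZ^S$ write
$$P\times\cU:=\{(N,\chi):\chi\in G_N^*,\ (N,N\alpha_\chi)\in P,\
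L_\chi\in\cU\}.$$

\begin{thm}\label{gv} For every $\lambda$, $\cE$ and $i$, the set
$V^\lambda_i$ is a finite union of sets $P\times\cU$, with $P$ semilinear and
$\cU$ a coset. It is empty for $i\gg0$.
\end{thm}

For $q$-forms the multiplicity is, up to inverting $\chi$, the dimension of
$H^{n-q}(X,\omega_X\otimes L_\chi\otimes\cJ(\alpha_\chi\cdot D))$, where $\cJ$
is the multiplier ideal. Its jump loci are described in \cite{B}-Theorem 1.3 by
polytopes and subtori, using the theorems of Green-Lazarsfeld \cite{GL} and
Simpson \cite{Si}. Two things change for general $\lambda$. First, the
multiplicity of a fixed $\chi$ depends on $N$, and the singularities of $X_N$,
which run through infinitely many types, impose conditions on the tensors.
Second, the analogue of \cite{GL} is false: already for $\Sym^2\Omega^1_X$ on a
surface, a jump locus in $\Pic^0(X)$ can be a curve of high genus (Example
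\ref{curve}). So the restriction to characters of finite order in Theorem
\ref{gv} is necessary.

\medskip

\noindent{\bf Plurigenera.} For pluricanonical forms we control all $m$ at
once.

\begin{thm}\label{pluri} (a) There are constants $C$ and $e$, depending only on
$U$ and $H$, such that for every $m\ge1$ the function $N\mapsto P_m(Y_N)$
agrees for $N\ge Cm$ with a quasi-polynomial of period $e$.

(b) For large $N$, the Kodaira dimension $\kappa(Y_N)$ depends only on
$\gcd(N,\#F)$.
\end{thm}

\begin{cor}\label{surf} Let $n=2$. For large $N$ with $\kappa(Y_N)\ge0$, the
numbers $c_1^2$, $c_2$ and $h^{1,1}$ of the minimal model of $Y_N$ are given by
quasi-polynomials in $N$.
\end{cor}

One would like the range in Theorem \ref{pluri}-(a) to be independent of $m$,
which would give polynomial periodicity of the canonical volume. This fails in
dimension three, and the linear range is the best possible.

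\begin{prop}\label{sharp} There is a threefold $U$ such that, for
$H=H_1(U,\bZ)$:

(a) for every large $m$, the quasi-polynomial which computes $P_m(Y_N)$ for
$N\gg0$ has the wrong value at $N=m-2$;

(b) $\vol(K_{Y_N})$ is not an eventual quasi-polynomial.
\end{prop}

We leave open the following.

\begin{que} For $\cE=\cO_X$, do the functions $h^\lambda(N)$ have a period
independent of $\lambda$? Is $\vol(K_{Y_N})$, for large $N$, a rational
function of $N$ on each class modulo some integer?
\end{que}

\noindent{\bf Hodge numbers.} The remaining Hodge numbers depend on the model.
They are polynomial periodic too when the resolutions are chosen uniformly in
$N$.

\begin{thm}\label{hodge} There are projective $G_N$-equivariant resolutions
$Y_N\ra X_N$, which are isomorphisms above $U_N$ and for which $Y_N-U_N$ has
simple normal crossings, such that every $h^{p,q}(Y_N)$ is an eventual
quasi-polynomial. They are toroidal over one fixed log resolution of $(X,D)$.
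\end{thm}

{\it Connection with other works.} (a) The structure theorems of \cite{B} have
been complemented and extended by Libgober \cite{Li}, Budur-Wang \cite{BW} and
Lerer \cite{Le}. These papers concern the cohomology and intersection
cohomology of local systems, with their Hodge and weight filtrations.

(b) When $D=0$, the jump loci of $h^0(\omega_X^{m}\otimes M)$ are described by
Hacon-Popa-Schnell \cite{HPS} and Lombardi-Popa-Schnell \cite{LPS}, after work
of Chen-Hacon and Lai. The unramified case of Theorem \ref{pluri} follows from
their results, and we use one of these in the proof. Limits of normalized
plurigenera of unramified abelian covers are computed in \cite{DL}. Nonlinear
jump loci for the higher cohomology of $\omega_X^m$ were found by Shibata
\cite{Sh}. For Chern numbers of branched cyclic covers in dimensions two and
three, see \cite{Ur}, \cite{TN}.

(c) The idea of deducing polynomial periodicity from a theorem on torsion
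points of subvarieties is due to Sarnak-Adams \cite{SA}, who treated Betti
numbers of unbranched covers. Here the bundles $L_\chi$ are in general only
division points of a finitely generated group, and the subvarieties move with
$N$.

\medskip

\noindent{\bf Layout.} Section \ref{basic} collects the results we quote.
Section \ref{tors} studies the pairs $(L_\chi,\alpha_\chi)$ for $\chi$ of
finite order. In section \ref{tens} we describe the holomorphic tensors on
$Y_N$ and show that the conditions defining them fall into finitely many
algebraic families. Theorems \ref{gv} and \ref{pp} are proved in section
\ref{strat}, the results on plurigenera in section \ref{plurisec}, and Theorem
\ref{hodge} in section \ref{hodgesec}.

\section{Basic notions}\label{basic}

We write $\bN=\{0,1,\ldots\}$, $\pr{u}{v}=\sum u_iv_i$, and $|t|=\sum t_j$ for
$t\in\bN^s$.

\medskip

\noindent{\bf Semilinear sets.} These are the sets definable in Presburger
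arithmetic. All of the following can be found in \cite{Wo}.

\begin{thm}\label{pres} (a) Semilinear sets are closed under Boolean
operations, products, and images and preimages by integral affine maps.

(b) (\cite{GS}) A semilinear subset of $\bN^k$ is a finite union of sets
$p_0+\bN p_1+\cdots+\bN p_s$ with all $p_j\in\bN^k$.

(c) Let $R\subset\bN^k\times\bN^{k'}$ be semilinear, with finite fibers over
$\bN^k$. Then $\bN^k$ is partitioned into the sets of integer points of
finitely many polyhedra, on each of which the cardinality of the fiber is given
by a quasi-polynomial. For $k=1$, this cardinality is an eventual
quasi-polynomial.
\end{thm}

A {\it progression of step $e$} in $\bN\times\bN^k$ is a set
$\{(N(t),z(t)):t\in\bN^s\}$, where $s\ge1$ and
$$N(t)=N_0+e|t|,\qquad z(t)=z_0+t_1z_1+\cdots+t_sz_s,\qquad z_j\in\bN^k.$$

\begin{lem}\label{prog} Let $R\subset\bN\times\bN^k$ be semilinear, with finite
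fibers over $\bN$. For every sufficiently divisible $e$, the set $R$ is the
union of a finite set and finitely many progressions of step $e$.
\end{lem}
\begin{proof} Apply Theorem \ref{pres}-(b) and omit those of $p_1,\ldots,p_s$
which are zero. As the fibers are finite, each remaining $p_j$, $j\ge1$, has
first coordinate $N_j>0$. Take $e$ divisible by all $N_j$ and split the set
according to the class modulo $e/N_j$ of the coefficient of $p_j$.
\end{proof}

\noindent{\bf Reduction to normal crossings.} There is a log resolution
$\mu:X'\ra X$ of $(X,D)$, isomorphic above $U$, on which every nonempty
intersection of boundary components is connected: start with any log resolution
isomorphic above $U$ and blow up its strata in order of increasing dimension.
The pair attached to $\chi$ on $X'$ consists of
$\mu^*L_\chi(-\lfloor\mu^*(\alpha_\chi\cdot D)\rfloor)$ and the fractional part
of $\mu^*(\alpha_\chi\cdot D)$ (\cite{B}-Proposition 3.3). The round-down takes
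finitely many values, each on a set given by linear inequalities in
$(N,N\alpha_\chi)$, and $\Pic^0(X')=\Pic^0(X)$. So Theorem \ref{gv} for $X'$
implies it for $X$. For our other results this implication is clear.

From now on $D$ has simple normal crossings and each nonempty
$D_I=\cap_{i\in I}D_i$ is connected. We only consider $I\subset S$ with
$D_I\ne\emptyset$, and put $D_\emptyset=X$ and
$D_I^\circ=D_I-\cup_{j\notin I}D_j$.

\medskip

\noindent{\bf Abelian covers.} Let $\gamma_i\in H$ be the class of a small loop
around $D_i$. Define
$$\phi:\bZ^S\ra H,\quad \phi(v)=\sum v_i\gamma_i,\qquad
\Lambda_N=\phi^{-1}(NH)\supset N\bZ^S.$$
We recall the following from \cite{B}-sections 3 and 5. One has
$\chi(\gamma_i)=\exp(2\pi\sqrt{-1}\,\alpha_{\chi,i})$, and $L_\chi^{-1}$ is the
Deligne extension, with residues $\alpha_{\chi,i}$, of the flat bundle with
monodromy $\chi^{-1}$. The eigensheaf decomposition is
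\begin{equation}\label{eig}
(\pi_N)_*\cO_{X_N}=\bigoplus_{\chi\in G_N^*}L_\chi^{-1}.
\end{equation}
Near a point of $D_I^\circ$, where $D_i=\{x_i=0\}$, the summand $L_\chi^{-1}$
is generated by $x^{\alpha_\chi}=\prod_{i\in I}x_i^{\alpha_{\chi,i}}$. For
$\chi\in G_N^*$,
\begin{equation}\label{integ}
L_\chi^{N}\cong\cO_X(N\alpha_\chi\cdot D),\qquad
\pr{\alpha_\chi}{v}\in\bZ\ \text{ for all }v\in\Lambda_N.
\end{equation}

\medskip

\noindent{\bf Toroidal models} (\cite{KKMS}-Chapter II). Let $\Sigma$ be the
fan in $\bR^S$ formed by the cones $\sigma_I=\bR_{\ge0}^I$, with relative
interiors $\sigma_I^\circ$. Above a point of $D_I^\circ$, the variety $X_N$ is
locally the product of a polydisc and the toric variety of $\sigma_I$ for the
lattice $\Lambda_N\cap\bZ^I$. A projective rational subdivision $\Sigma'$ of
$\Sigma$ gives a projective modification $X(\Sigma')$ of $X$. Let
$X_N(\Sigma')$ be its normalization in $U_N$. If $\Sigma'$ is regular for the
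lattice $\Lambda_N$, then $Y=X_N(\Sigma')$ is nonsingular, $E=Y-U_N$ has simple
normal crossings, and $\Omega_Y^1(\log E)$ is the pullback of
$\Omega^1_X(\log D)$.

\medskip

\noindent{\bf Division points and heights.} The Mordell-Lang theorem (Faltings
\cite{Fa}, Hindry \cite{Hin}; see \cite{McQ}) reads as follows.

\begin{thm}\label{ml} Let $A$ be a complex abelian variety, $Z\subset A$ a
closed subvariety, and $\Gamma\subset A$ a subgroup of finite rank. Then
$Z\cap\Gamma$ is covered by finitely many translates of abelian subvarieties
contained in $Z$.
\end{thm}

We also use Moriwaki's arithmetic heights on projective varieties over a
finitely generated field $k\subset\bC$ (\cite{Mo}-sections 3 and 4). A line
bundle has a height function on $\bar k$-points. Up to bounded functions this
is additive and functorial, and it is bounded below outside the base locus. For
an ample bundle, only finitely many $k$-points have height below a given bound.
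For a symmetric ample bundle on an abelian variety, the height can be taken to
be a quadratic form $\hat h$.

\section{Characters of finite order}\label{tors}

\noindent{\bf Coordinates.} Fix a splitting $H=\bZ^r\oplus F$. A character
$\chi\in G_N^*$ is uniquely of the form
$$\chi(y,f)=\exp(2\pi\sqrt{-1}\,\pr{c}{y}/N)\,\chi_0(f),$$
with $c\in\{0,\ldots,N-1\}^r$ and $\chi_0$ a character of $F$ whose order
divides $N$. A set or function involving pairs $(N,\chi)$, $\chi\in G_N^*$, is
called semilinear if, for each $\chi_0$, it is so in the coordinates $(N,c)$.

\begin{lem}\label{semi} Fix an integer $C>0$ and a coset $\cU$. The following
are semilinear:

(a) the function $(N,\chi)\mapsto N\alpha_\chi$;

(b) the set of $(N,v)$ with $v\in\Lambda_N$ and $0\le v_i\le CN$ for all $i$;

(c) the function $(N,\chi,v)\mapsto\pr{\alpha_\chi}{v}$, for $(N,v)$ as in (b);

(d) the set of $(N,\chi)$ with $L_\chi\in\cU$.
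\end{lem}
\begin{proof} Fix $\chi_0$, viewed as a character of $H$, and write
$\gamma_i=(b_i,f_i)$. Then
$$\alpha_{\chi,i}=\alpha_{\chi_0,i}+\pr{c}{b_i}/N-q_i,$$
where $q\in\bZ^S$ takes finitely many values. Prescribing $q$ amounts to linear
inequalities in $(N,c)$, so we may fix $q$. This proves (a).

We have $v\in\Lambda_N$ if and only if $\sum v_ib_i=Ny$ for some $y\in\bZ^r$,
and $\sum v_if_i\in NF$. In the given range only finitely many $y$ occur. The
second condition depends only on $(N,v)$ modulo $\#F$. This proves (b). For
fixed $y$, the expression
$$\pr{\alpha_\chi}{v}=\pr{\alpha_{\chi_0}-q}{v}+\pr{c}{y}$$
is linear in $(c,v)$, which proves (c).

For (d), let $\xi\in\bR^r=\Hom(H,\bR)\subset H^1(U,\bR)$. By \cite{De} we can
write uniquely $2\pi\sqrt{-1}\,\xi=\eta+\bar\theta$ with
$\eta\in H^0(\Omega_X^1(\log D))$ and $\theta\in H^0(\Omega_X^1)$. Let $M_\xi$
be the trivial $C^\infty$ line bundle on $X$ with holomorphic structure
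$\bar\partial+\bar\theta$. The map $\xi\mapsto M_\xi$ is a continuous
homomorphism $\bR^r\ra\Pic^0(X)$. The flat logarithmic connection
$d+\eta+\bar\theta$ on $M_\xi$ has monodromy $\exp(-2\pi\sqrt{-1}\,\xi)$ and
residues $\pr{\xi}{b_i}$. By uniqueness of the Deligne extension,
$$L_\chi^{-1}=L_{\chi_0}^{-1}\otimes M_{c/N}\otimes\cO_X(q\cdot D).$$
So $L_\chi\in\cU$ if and only if $c/N$ lies in a certain subset of $\bR^r$,
which is empty or a translate of a closed subgroup. Inside $[0,1)^r$ this is a
finite union of real affine subspaces. Replacing each by the affine span of its
rational points, we get a finite union of systems of rational linear equations
in $(N,c)$.
\end{proof}

\noindent{\bf Moving subvarieties.} Let $\Xi\subset\Pic(X)$ be the set of all
$L_\chi$ with $\chi$ of finite order. Since the classes
$\alpha_\chi\cdot[D]$ are bounded, $\Xi$ meets finitely many components of
$\Pic(X)$. Denote their union by $\cP$. Part (b) below is in the spirit of the
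variant of Mordell-Lang for ${\mathbb G}_a\times A$ in \cite{GHSZ}.

\begin{lem}\label{dio} (a) If $Z\subset\cP$ is Zariski closed, there is a finite
union of cosets $Z'$ with $Z\cap\Xi=Z'\cap\Xi$.

(b) Let $Z\subset\bA^1\times\cP$ be constructible, with fiber $Z_N$ over
$N\in\bN$. Then $Z_N\cap\Xi$ is independent of $N$ for $N\gg0$.
\end{lem}
\begin{proof} We work in one component of $\cP$, which we identify with
$A=\Pic^0(X)$ by taking a point of $\Xi$ as origin. Let $K\subset\bZ^S$ be the
group of those $a$ for which $\rho(a):=\cO_X(a\cdot D)$ lies in $\Pic^0(X)$. By
(\ref{integ}), for each $x\in\Xi\cap A$ there are $k\ge1$ and $a\in K$ with
\begin{equation}\label{div}
kx=\rho(a),\qquad |a_i|\le k\ \text{ for all }i.
\end{equation}
So $\Xi\cap A$ lies in a group of finite rank, and (a) follows from Theorem
\ref{ml}.

In (b) we may assume that $Z$ is closed. It suffices to show that for large
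$N$, every $x\in Z_N\cap\Xi$ satisfies $\bA^1\times\{x\}\subset Z$. If not,
there are points $z_j=(N_j,x_j)\in Z$, with $N_j$ strictly increasing and
$x_j\in\Xi$, such that the fiber of $Z$ over $x_j$ is finite. Let
$T\subset\bP^1\times A$ be a minimal closed set containing infinitely many
$z_j$, and discard the other $z_j$. Then $T$ is irreducible and contained in
the closure of $Z$. The map $T\ra A$ has a finite nonempty fiber, so it is
generically finite onto its image. A symmetric ample bundle $\Theta$ on $A$
therefore pulls back to a big bundle on $T$. Hence
$\cO_{\bP^1}(-1)\boxtimes\Theta^b$ has a nonzero section on $T$ for some $b>0$.
By minimality, it vanishes at only finitely many $z_j$.

Choose a finitely generated field over which $A$, $\Theta$, $T$, this section
and the points of $\rho(K)$ are defined. By (\ref{div}) the $x_j$ are algebraic
over it, and we get
$$h_{\cO(1)}(N_j)\le b\,\hat h(x_j)+O(1).$$
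Since $\hat h\circ\rho$ is a quadratic form on $K$, (\ref{div}) also shows that
$\hat h(x_j)$ is bounded. So infinitely many rational points of $\bP^1$ have
bounded height, a contradiction.
\end{proof}

\begin{cor}\label{coh} Let $\cF$ be a coherent sheaf on $X$. The set of
$(N,\chi)$ with $h^q(X,\cF\otimes L_\chi^{-1})\ge i$ is semilinear, and is
empty for $i\gg0$.
\end{cor}
\begin{proof} The function $L\mapsto h^q(X,\cF\otimes L^{-1})$ is upper
semicontinuous on $\cP$, hence bounded. Apply Lemma \ref{dio}-(a) and Lemma
\ref{semi}-(d).
\end{proof}

\section{Tensors on abelian covers}\label{tens}

\noindent{\bf Regularity conditions.} Let $d=|\lambda|$. We realize
$\bS^\lambda$ as a functorial direct summand of the $d$-th tensor power, and
put
$$\cT=\bS^\lambda(\Omega_X^1(\log D))\otimes\cE.$$
For each $I\ne\emptyset$ fix a point $p_I\in D_I^\circ$, an algebraic frame of
$\cE$ near $p_I$, and algebraic local coordinates $x_i$ $(i\in I)$, $y_j$
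centered at $p_I$ with $D_i=\{x_i=0\}$. Let $W$ be the vector space with basis
$dx_i/x_i$, $dy_j$. Given a line bundle $L$ with a frame near $p_I$, a section
$s$ of $\cT\otimes L^{-1}$ has an expansion
$$s=\sum_{\beta\in\bN^I}x^\beta s_{I,\beta}(y),$$
where $s_{I,\beta}$ is a power series with coefficients in
$W^{\otimes d}\otimes\bC^{{\rm rank}\,\cE}$.

A vector $v\in\bC^I$ defines a linear form on $W$ by $dx_i/x_i\mapsto v_i$,
$dy_j\mapsto0$. We write $\iota_v^k\tau=0$ if contracting $\tau$ with $v$ in
any $k$ of its $d$ slots gives zero. This condition becomes weaker as $k$
grows, and is void for $k>d$. For $\alpha=\alpha_\chi$ with $\chi\in G_N^*$,
let $\cH(N,\alpha,L)$ be the space of $s\in H^0(X,\cT\otimes L^{-1})$ such that
\begin{equation}\label{cond}
\iota_v^{\pr{\alpha+\beta}{v}+1}s_{I,\beta}=0\quad\text{for all }
I\ne\emptyset,\ \beta\in\bN^I,\ v\in\Lambda_N\cap\sigma_I^\circ.
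\end{equation}
The exponent is an integer by (\ref{integ}). A change of frame of $\cE$ or $L$
replaces $s_{I,\beta}$ by a combination of the $s_{I,\beta'}$ with
$\beta'\le\beta$, so the space does not depend on the frames.

The next statement is a toroidal form of the description of toric vector
bundles by filtrations \cite{Kl}.

\begin{prop}\label{reg} For $\chi\in G_N^*$ and $M\in\Pic(X)$,
$$H^0(Y_N,\bS^\lambda\Omega^1_{Y_N}\otimes f_N^*(\cE\otimes M))_\chi\cong
\cH(N,\alpha_\chi,L_\chi\otimes M^{-1}).$$
In particular $L\mapsto\dim\cH(N,\alpha_\chi,L)$ is upper semicontinuous.
\end{prop}
\begin{proof} For the first assertion we may absorb $M$ into $\cE$. Take
$Y_N=X_N(\Sigma')$ with $\Sigma'$ projective and regular for $\Lambda_N$. Put
$E=Y_N-U_N$ and $\alpha=\alpha_\chi$. By (\ref{eig}), the $\chi$-eigensections
of $\bS^\lambda(\Omega^1_{Y_N}(\log E))\otimes f_N^*\cE=f_N^*\cT$ are the
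sections $s$ of $\cT\otimes L_\chi^{-1}$. We must decide when $s$, as a
rational section of $(\Omega^1_{Y_N})^{\otimes d}\otimes f_N^*\cE$, has no pole
along $E$.

Let $v\in\sigma_I^\circ$ be the primitive vector of $\Lambda_N$ on a ray of
$\Sigma'$. As $D_I$ is connected, the components of $E$ belonging to this ray
lie over one prime divisor of $X(\Sigma')$. They are permuted transitively by
$G_N$, and $s$ is an eigensection. So it is enough to test $s$ on an open
subset of one of them, above a neighborhood of $p_I$.

Choose a basis $u_1,u_2,\ldots$ of the dual lattice of $\Lambda_N\cap\bZ^I$
with $\pr{u_1}{v}=1$ and $\pr{u_j}{v}=0$ for $j>1$. The functions $z_j=x^{u_j}$
and $y$ are coordinates in which the component is $z_1=0$, and $z_j$ is a unit
for $j>1$. We have $W=\bC\,dz_1/z_1\oplus\ker v$, and $\Omega^1_{Y_N}$ is
generated by $dz_1$ and $\ker v$. Our tensor is
$$\sum_\beta x^{\alpha+\beta}s_{I,\beta}=\sum_{l\ge0}z_1^l\tau_l,\qquad
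\tau_l=\sum_{\pr{\alpha+\beta}{v}=l}(x^{\alpha+\beta}/z_1^l)\,s_{I,\beta}(y).$$
It has no pole if and only if each $\tau_l$ involves $dz_1/z_1$ in at most $l$
slots, that is, $\iota_v^{l+1}\tau_l=0$. The sum defining $\tau_l$ is finite,
and the $x^{\alpha+\beta}/z_1^l$ in it are distinct monomials in
$z_2,z_3,\ldots$. So the condition is exactly (\ref{cond}) for this $v$.

Thus (\ref{cond}) implies that $s$ is holomorphic. Conversely, the space of
holomorphic tensors does not depend on $\Sigma'$, and every rational ray in the
support of $\Sigma$ occurs in some $\Sigma'$. So a holomorphic $s$ satisfies
(\ref{cond}) for all primitive $v$, and hence for their multiples.

Finally, the left side of the isomorphism is $H^0(X,\cF\otimes M)$ for a
coherent sheaf $\cF$ independent of $M$. This gives the semicontinuity.
\end{proof}

\noindent{\bf Finiteness.} The vectors $v$ that matter in (\ref{cond}) are
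selected by an equation which is bilinear in $\alpha$ and $v$. Nevertheless,
the resulting conditions belong to finitely many families with the single
parameter $N$. This is the main step of the proof.

\begin{prop}\label{fam} For some $N_1$, the set
$\{(N,N\alpha_\chi):N\ge N_1,\ \chi\in G_N^*\}$ is a finite disjoint union of
semilinear sets $P$ with the following property. There is a constructible
function $\delta_P$ on $\bA^1\times\cP$ such that
$$\dim\cH(N,\alpha,L)=\delta_P(N,L)\quad\text{for all }(N,N\alpha)\in P,\
L\in\cP.$$
\end{prop}
\begin{proof} {\it Step 1: bounding $v$.} In (\ref{cond}) put
$l=\pr{\alpha+\beta}{v}$. Only $l<d$ matters, and $|\beta|\le l$. So there are
finitely many triples $(I,\beta,l)$ to consider. Fix one, and put
$w=N(\alpha+\beta)\in\bN^S$. The corresponding part of (\ref{cond}) says that
certain polynomials in $v$, of degree at most $d$, vanish on
$$Q(N,w)=\{v\in\Lambda_N\cap\sigma_I^\circ:\pr{w}{v}=lN\}.$$
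Let $v\in Q(N,w)$ and $i\in I$. If $w_i>0$, then $v_i\le lN$. If $w_i=0$, we
stay in $Q(N,w)$ when $v_i$ is replaced by any positive integer in its class
modulo $N$. A polynomial of degree at most $d$ vanishing on a grid with $d+1$
values in each coordinate is zero. Hence it is enough to impose the vanishing
on
$$Q'(N,w)=\{v\in Q(N,w): v_i\le(d+1)N\text{ for all }i\}.$$
By Lemma \ref{semi} and Theorem \ref{pres}-(a), the set
$$R=\{(N,w,v): w=N(\alpha_\chi+\beta)\text{ for some }\chi\in G_N^*,\
v\in Q'(N,w)\}$$
is semilinear. By Lemma \ref{prog}, for large $N$ it is a finite union of
progressions $R_a$. We use the same step $e$ for all triples.

\smallskip

{\it Step 2: separating $w$ from $v$.} We claim that the fiber of $R_a$ over
each $N$ is contained in a product which lies in $R$. More precisely, write
$R_a=\{(N(t),w(t),v(t))\}$ with $w(t)=w^0+\sum t_jw^j$ and
$v(t)=v^0+\sum t_jv^j$. The claim is that
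\begin{equation}\label{rect}
\pr{w(t)}{v(t')}=lN(t)\quad\text{whenever }|t|=|t'|.
\end{equation}
Indeed, the polynomial $\pr{w(t)}{v(t)}=lN(t)$ has no quadratic part. All the
vectors have nonnegative entries, so $\pr{w^j}{v^k}=0$ for all $j,k\ge1$. For
$|t|=|t'|$ it follows that
$$\pr{w(t)}{v(t')}-lN(t)=\pr{w(t)-w(t')}{v(t')}
=\sum_{j\ge1}(t_j-t_j')\pr{w^j}{v^0}.$$
By (\ref{integ}) the left side is divisible by $N(t)$. Adding the same vector
to $t$ and $t'$ leaves the right side unchanged and makes $N(t)$ as large as we
please. So both sides vanish, proving (\ref{rect}).

Call $R_a$ {\it active} for $(N,N\alpha)$ if $(N,w)=(N(t),w(t))$ for some $t$.
By (\ref{rect}), for large $N$,
$$Q'(N,w)=\bigcup_{R_a\text{ active}}\{v(t):N(t)=N\}.$$
Define the sets $P$ by prescribing which progressions are active, for all
triples $(I,\beta,l)$. They are semilinear.

\smallskip

{\it Step 3: finitely many test vectors.} Let $R_a$ be active and
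$N=N_0+ek$, where we may assume $k\ge d$. A polynomial of degree at most $d$ on
the hyperplane $\sum t_j=k$ is determined by its values at the points
$$t=t^0+(k-d,0,\ldots,0),\qquad t^0\in\bN^s,\ |t^0|=d.$$
For each $t^0$, the vector $v(t)$ is an affine function of $N$. So for each $P$
we get a finite list of data $(I,\beta,l,v(\cdot))$, with $v:\bC\ra\bC^I$
affine, such that for $(N,N\alpha)\in P$ the system (\ref{cond}) is equivalent
to the case $z=N$ of
\begin{equation}\label{test}
\iota_{v(z)}^{l+1}s_{I,\beta}=0\quad\text{for all data in the list.}
\end{equation}
This holds for any choice of frames.

\smallskip

{\it Step 4: varying $L$.} Take a Poincar\'e bundle on $X\times\cP$. By generic
base change and noetherian induction, $\cP$ is a finite disjoint union of
locally closed affine subvarieties $B$ with two properties. The spaces
$H^0(X,\cT\otimes L^{-1})$, $L\in B$, have a basis given by sections over
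$X\times B$. The Poincar\'e bundle has a frame near each $\{p_I\}\times B$. The
Taylor coefficients of the basis at the $p_I$ are then regular functions on
$B$. So (\ref{test}) is a linear system in finitely many unknowns whose
coefficients are regular on $\bA^1\times B$. The dimension $\delta_P(z,L)$ of
its space of solutions is a constructible function.
\end{proof}

\section{Canonical stratifications and polynomial periodicity}\label{strat}

\noindent{\bf Proof of Theorem \ref{gv}.} By Proposition \ref{reg},
$h^\lambda(N,\chi)=\dim\cH(N,\alpha_\chi,L_\chi)$. A single pair $(N,\chi)$ is
a set of the form $P\times\cU$, so we may ignore finitely many $N$. Let $P$ be
one of the sets of Proposition \ref{fam}; we may assume that it is infinite.
The function $\delta_P$ is bounded, which gives the last assertion of the
theorem.

Let $Z=\{\delta_P\ge i\}\subset\bA^1\times\cP$. By Lemma \ref{dio}-(b), the set
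$Z_N\cap\Xi$ is the same for all $N\ge N_2$, for some $N_2$. Choose
$(N',N'\alpha')\in P$ with $N'\ge N_2$. By the semicontinuity in Proposition
\ref{reg}, $Z_{N'}$ is closed. By Lemma \ref{dio}-(a), it has the same
intersection with $\Xi$ as a finite union of cosets $\cU_j$. Therefore, for
$N\ge N_2$ and $(N,N\alpha_\chi)\in P$,
$$h^\lambda(N,\chi)\ge i\iff L_\chi\in Z_N\iff L_\chi\in Z_{N'}\iff
L_\chi\in\cup_j\,\cU_j.\quad\square$$

\medskip

\noindent{\bf Proof of Theorem \ref{pp}.} We have
$$h^\lambda(N)=\sum_{i\ge1}\#\{\chi:(N,\chi)\in V_i^\lambda\}.$$
By Theorem \ref{gv} only finitely many $V_i^\lambda$ are nonempty, and by Lemma
\ref{semi}-(a),(d) they are semilinear. Theorem \ref{pres}-(c) shows that
$h^\lambda(N)$ is an eventual quasi-polynomial. Its degree is at most $r$
because $\#G_N\le\#F\cdot N^r$.\ \ $\square$

\begin{example}\label{curve} Let $C$ be a curve of genus $g\ge3$, let $Q$ be a
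line bundle of degree one on $C$, and put $\cL=\omega_C\otimes Q^{-1}$. The
system $|\cL^2|$ has degree at least $2g$, so it has a reduced member. Let
$C'\ra C$ be the associated double cover. Let $E$ be an elliptic curve, and $X$
the minimal resolution of the quotient of $C'\times E$ by the product of the
covering involution and $-1$. The elliptic fibration $\psi:X\ra C$ has a
section and a simply connected fiber, so $\pi_1(X)=\pi_1(C)$.

Let $t$ be an odd coordinate at a ramification point of $C'$, and $z$ the flat
coordinate at a fixed point of $E$. The invariant quadratic differentials near
that fiber are $a\,dt^2+b\,dt\,dz+c\,dz^2$, with $a,b,c$ even functions of $t$.
In the coordinates $s=t^2$, $u=z/t$ on $X$ this equals
$$\frac{a+bu+cu^2}{4s}\,ds^2+\Big(\frac b2+cu\Big)ds\,du+cs\,du^2.$$
It is holomorphic if and only if $a,b,c$ vanish at $t=0$. Since $t\,dt$
generates $\omega_C$ and $t$ generates $\cL^{-1}$,
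$$\psi_*\Sym^2\Omega^1_X=\omega_C^2\oplus(\omega_C\otimes\cL^{-1})\oplus
\cL^{-2}.$$
Hence $h^0(\Sym^2\Omega_X^1\otimes\psi^*M)=3g-3+h^0(Q\otimes M)$ for
$M\in\Pic^0(C)=\Pic^0(X)$. The jump locus is a copy of $C$. For $D=0$ and
$H=H_1(X,\bZ)$ we get
$$h^0(X_N,\Sym^2\Omega^1_{X_N})=(3g-3)N^{2g}+
\#\{p\in C:\cO_C(Np)\cong Q^N\}.$$
The last term counts $N$-torsion points on a curve in its Jacobian. So the
appearance of Theorem \ref{ml} in the proof reflects the nature of the problem.
\end{example}

\section{Plurigenera}\label{plurisec}

Here $\cE=\cO_X$ and $\lambda=(m^n)$, so $\cT=\omega_X(D)^m$. In the notation
of the proof of Proposition \ref{reg}, a generator of $\cT$ involves
$dz_1/z_1$ in exactly $m$ slots. So (\ref{cond}) becomes
\begin{equation}\label{condm}
s_{I,\beta}=0\quad\text{whenever }\pr{\alpha+\beta}{v}<m\text{ for some }
v\in\Lambda_N\cap\sigma_I^\circ.
\end{equation}
We will use the following result.

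\begin{thm}\label{hps} (\cite{HPS}-Theorem 11.2; see also \cite{LPS}-Theorem D)
Let $Y$ be a nonsingular projective variety with $\kappa(Y)\ge0$, and
$g:Y\ra Z$ a nonsingular model of its Iitaka fibration. Then
$h^0(Y,\omega_Y^m\otimes g^*M)=P_m(Y)$ for all $m\ge2$ and $M\in\Pic^0(Z)$.
\end{thm}

\noindent{\bf The Iitaka fibration.} Let $\cN$ be the set of all $N$ with a
given value of $\gcd(N,\#F)$. Let $R_N$ be the $G_N$-invariant part of the
canonical ring of $Y_N$. It is the subring of $\oplus_mH^0(X,\omega_X(D)^m)$
defined by (\ref{condm}) with $\alpha=0$.

\begin{lem}\label{stab} Let $N'\in\cN$ and $s\in R_{N'}$. Then $s\in R_N$ for
all large $N\in\cN$.
\end{lem}
\begin{proof} We may assume $s$ homogeneous of degree $m\ge1$. By (\ref{condm})
with $I=\{i\}$ and $\beta=0$, the section $s$ vanishes on every $D_i$. So if
$s_{I,\beta}\neq0$, all $\beta_i$ are positive, and $\pr{\beta}{v}<m$ forces
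$|v|<m$. If one of these finitely many $v$ lies in $\Lambda_N$ with $N\in\cN$
large, then $\phi(v)\in NF=N'F$. Hence $v\in\Lambda_{N'}$, which contradicts
$s\in R_{N'}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{pluri}-(b).} The canonical ring of $Y_N$ is
integral over $R_N$. If $R_N=\bC$ for all $N\in\cN$, all plurigenera vanish for
$N\in\cN$, and both parts of the theorem hold on $\cN$. We exclude this case
from now on.

Let $\cK$ be the algebraic closure in $\bC(X)$ of the field generated by the
ratios of elements of equal degree of the rings $R_N$, $N\in\cN$. Finitely many
ratios form a transcendence basis. By Lemma \ref{stab}, for each large
$N\in\cN$ we have $R_N\ne\bC$ and all these ratios come from $R_N$. The
function field of the base of the Iitaka fibration of $Y_N$ is then the
algebraic closure of $\cK$ in $\bC(Y_N)$. So $\kappa(Y_N)$ is the transcendence
degree of $\cK$.\ \ $\square$

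\medskip

Let $Z$ be a nonsingular projective model of $\cK$, and
$\psi:X\dashrightarrow Z$ the induced map. We write $\psi^*$ for pullback to a
resolution of $\psi$ followed by pushforward to $X$. Then
$B=\psi^*\Pic^0(Z)$ is an abelian subvariety of $\Pic^0(X)$.

\begin{lem}\label{cosets} There are finitely many translates $\cU_b$ of $B$
which contain every $L_\chi$ such that
$H^0(Y_N,\omega_{Y_N}^m)_\chi\ne0$ for some $m\ge1$ and $N\in\cN$.
\end{lem}
\begin{proof} Let $\Gamma\subset\bZ\times\Hom(H,S^1)$ be the group generated by
these pairs $(m,\chi)$, and $\Gamma_0=\{\chi:(0,\chi)\in\Gamma\}$. The image of
$\Gamma$ in $\bZ$ is cyclic and all characters involved have finite order. So
they lie in finitely many translates of $\Gamma_0$. Also $L_{\chi\chi'}$
differs from $L_\chi\otimes L_{\chi'}$ by a sum of distinct $D_i$. It is
therefore enough to show that the $L_\chi$ with $\chi\in\Gamma_0$ lie in
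finitely many translates of $B$.

Such a $\chi$ has a rational eigenfunction $u\ne0$ on some $X_N$, namely a
ratio of two products of pluricanonical eigenforms of the same total degree. By
Lemma \ref{stab}, a power of $u$ is a ratio of two elements of one ring
$R_{N'}$, $N'\in\cN$. So $h=u^N\in\bC(X)$ belongs to $\cK$.

Fix dense open sets $U^\circ\subset U$ and $Z^\circ\subset Z$, independent of
$\chi$, such that $\psi:U^\circ\ra Z^\circ$ is a smooth surjective morphism.
Let $E_j$ be the divisorial components of $Z-Z^\circ$. As $U_N\ra U$ is
unramified, the divisor of $h$ is divisible by $N$ on $U$, and therefore on
$Z^\circ$. Thus
$$\dv_Z(h)=N\Delta+\sum c_jE_j,\qquad 0\le c_j<N,$$
with $\Delta$ integral. The real class $-\sum(c_j/N)[E_j]$ of $\Delta$ is
bounded, so $\cO_Z(\Delta)$ lies in a fixed finite union of translates of
$\Pic^0(Z)$. The sheaf $L_\chi^{-1}$ consists of the regular functions on $X_N$
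of the form $gu$ with $g\in\bC(X)$. Hence
$$L_\chi^{-1}\cong\cO_X\Big(\psi^*\Delta+
\Big\lfloor\sum\frac{c_j}{N}\psi^*E_j\Big\rfloor\Big),$$
and the round-down takes finitely many values.
\end{proof}

\noindent{\bf Proof of Theorem \ref{pluri}-(a).} The case $m=1$ follows from
Theorem \ref{pp}, so let $m\ge2$. Below, ``large $N$'' never depends on $m$.

For large $N\in\cN$, the map $Y_N\dashrightarrow Z$ factors through the Iitaka
fibration. By Theorem \ref{hps}, $h^0(\omega_{Y_N}^m\otimes f_N^*M)$ is
constant for $M\in B$. It is the sum over $\chi\in G_N^*$ of the upper
semicontinuous functions $\dim\cH(N,\alpha_\chi,L_\chi\otimes M^{-1})$. Since
$B$ is irreducible, each of them is constant. In other words,
\begin{equation}\label{const}
L\mapsto\dim\cH(N,\alpha_\chi,L)\ \text{ is constant on }L_\chi\otimes B.
\end{equation}

The minimum of $\pr{\alpha+\beta}{v}$ on $\Lambda_N\cap\sigma_I^\circ$ is
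attained at a vector with all $v_i\le N$. By Lemmas \ref{semi}-(b) and
\ref{prog}, for large $N$ these pairs $(N,v)$ form finitely many progressions,
of a common step $e_0$ divisible by $\#F$. On the fiber $|t|=k$ of a
progression, a linear function attains its minimum at one of the points
$t=(0,\ldots,k,\ldots,0)$. (This is an easy case of the theorem on integer
hulls in \cite{CW}.) Fix a class of $N$ modulo $e_0$, contained in $\cN$. We
obtain finitely many vectors $v_j(N)\in\Lambda_N\cap\sigma_{I_j}^\circ$, affine
in $N$ with nonnegative slopes and independent of $m$, which suffice to test
(\ref{condm}) for large $N$. Put
$$k_j=\min\{m,\pr{\alpha_\chi}{v_j(N)}\}\in\{0,\ldots,m\}.$$
Then (\ref{condm}) says that $s_{I_j,\beta}=0$ whenever
$\pr{\beta}{v_j(N)}<m-k_j$.

Choose $C$ so that $N\ge Cm$ implies that $N$ is large and that every
nonconstant coordinate of every $v_j(N)$ is at least $m$. In this range the set
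of $\beta\in\bN^{I_j}$ with $\pr{\beta}{v_j(N)}<m-k_j$ depends only on $m$ and
$k_j$. So the function in (\ref{const}) depends only on $m$ and $k=(k_j)$. By
(\ref{const}) and Lemma \ref{cosets}, there are numbers $a_b(m,k)$, independent
of $N$, such that
$$P_m(Y_N)=\sum_{b,k}a_b(m,k)\,\nu_b(m,k,N)\qquad(N\ge Cm).$$
Here $\nu_b(m,k,N)$ is the number of $\chi\in G_N^*$ which have the given
vector $k$ and satisfy $L_\chi\in\cU_b$.

By Lemma \ref{semi}, the set of tuples $(m,k,N,\chi)$ counted by $\nu_b$ is
semilinear. By Theorem \ref{pres}-(c), $\nu_b$ is a quasi-polynomial in
$(m,k,N)$ on each of finitely many polyhedra. Let $e$ be a common multiple of
$e_0$ and of all the periods, for all $b$ and all classes modulo $e_0$. Since
$0\le k_j\le m$, we can enlarge $C$ so that each defining inequality which
involves $N$ has constant truth value for $N\ge Cm$. For fixed $(m,k)$, all the
points $(m,k,N)$ with $N\ge Cm$ then lie in one polyhedron. So $P_m(Y_N)$ is a
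quasi-polynomial of period $e$ for $N\ge Cm$.\ \ $\square$

\medskip

\noindent{\bf Proof of Corollary \ref{surf}.} On the minimal model, $c_1^2$
equals $P_2-\chi(\cO)$ if $\kappa=2$, and $0$ otherwise. Also
$c_2=12\chi(\cO)-c_1^2$ and $h^{1,1}=10\chi(\cO)-c_1^2+2h^{1,0}$. Apply
Theorems \ref{pp} and \ref{pluri}-(b).\ \ $\square$

\medskip

\noindent{\bf Proof of Proposition \ref{sharp}.} Let
$\ell_1,\ell_2,\ell_3\subset\bP^2$ be the coordinate lines. Let $T$ be the
blow-up of $\bP^2\times\bP^2$ along the line $(\ell_1\cap\ell_2)\times\ell_1$,
with exceptional divisor $T_4$. For $i\le3$ let $T_i$ be the strict transform
of $\ell_i\times\bP^2$. The divisor $\sum T_i$ has simple normal crossings,
$T_3\cap T_4=\emptyset$, and the only triple intersection is the curve
$T_1\cap T_2\cap T_4$.

Let $X\subset T$ be a general very ample divisor and $D_i=T_i\cap X$. We take
$X$ so ample that $K_X$ and $K_X+D$ are ample. The divisor $D$ has
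$k=X\cdot T_1T_2T_4>0$ triple points. Let $h$ be the pullback of the class of a
line from the first factor. Then $h^3=0$, $hT_4=0$, $T_1\equiv T_2\equiv h-T_4$
and $\sum T_i\equiv3h-T_4$. Hence
$$D^3=-X\cdot T_4^3=-k.$$

By the Lefschetz theorem for general hyperplane sections of quasi-projective
manifolds, $H_1(U,\bZ)=H_1((\bC^*)^2\times\bP^2,\bZ)=\bZ^2$. The classes
$\gamma_1,\ldots,\gamma_4$ are $(1,0)$, $(0,1)$, $(-1,-1)$, $(1,1)$. Any two of
them which belong to intersecting components form a basis. At a triple point
the lattice is $N\bZ^3+\bZ(1,1,-1)$. So $X_N$ is nonsingular except for $k$
terminal points of type $\frac1N(1,1,-1)$. The divisor
$K_{X_N}=\pi_N^*(K_X+D-D/N)$ is ample, and
$$\vol(K_{Y_N})=K_{X_N}^3=N^2(K_X+D-D/N)^3
=(\text{a polynomial in }N)+\frac kN.$$
This proves (b).

For $m\ge2$, Reid's plurigenus formula (\cite{Re}-section 10) gives
$$P_m(Y_N)=\frac{m(m-1)(2m-1)}{12}K_{X_N}^3-(2m-1)\chi(\cO_{Y_N})
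+k\sum_{j=1}^{m-1}\frac{\bar\jmath\,(N-\bar\jmath)}{2N},$$
where $\bar\jmath$ is the least nonnegative residue of $j$ modulo $N$. By
Theorem \ref{pp}, $\chi(\cO_{Y_N})$ is a quasi-polynomial for $N\ge N_1$, for
some $N_1\geq 2$. Let $m\ge N_1+2$, and replace $\bar\jmath$ by $j$ in the
formula. For $N\ge N_1$ the result is a Laurent polynomial in $N$ on each
residue class. It equals $P_m(Y_N)$ for $N\ge m$, so it is the quasi-polynomial
in question. At $N=m-2$ it equals $P_m(Y_N)-k$, because of the term $j=N+1$.
This proves (a).\ \ $\square$

\section{Hodge numbers}\label{hodgesec}

We first resolve the fans uniformly in $N$. The first two steps below are
borrowed from semistable reduction (\cite{AK}-section 4, \cite{KKMS}-Chapter
III).

\begin{lem}\label{fan} There are projective subdivisions $\Sigma_N$ of
$\Sigma$, regular for $\Lambda_N$, with the following property. For all $I$ and
$k$, the number $\nu_{I,k}(N)$ of $k$-dimensional cones of $\Sigma_N$ whose
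relative interior lies in $\sigma_I^\circ$ is an eventual quasi-polynomial.
\end{lem}
\begin{proof} {\it Step 1: a fixed subdivision.} Cutting $H\otimes\bR$ by
rational hyperplanes and then making star subdivisions, we get a complete
projective simplicial fan $\Theta$ in which every $\phi(\sigma_I)$ is a union
of cones. The cones $\sigma_I\cap\phi^{-1}(\theta)$, $\theta\in\Theta$, form a
projective subdivision of $\Sigma$. Each of them maps onto a cone of $\Theta$,
since $\phi(\sigma_I)\cap\theta$ is a convex union of faces of $\theta$. Star
subdivisions at its rays turn it into a simplicial fan $\Sigma'$ with the same
rays.

Each ray of $\Sigma'$ maps to $0$ or onto a ray $\theta$ of $\Theta$; we say it
has class $0$ or class $\theta$. On each ray choose a nonzero vector
$g\in\bZ^S$. After scaling we may assume that, in $H$, $\phi(g)=0$ for class
$0$, and that $\phi(g)=h_\theta$ depends only on $\theta$ for class $\theta$.
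The $h_\theta$ which occur for one cone of $\Sigma'$ are linearly independent.

\smallskip

{\it Step 2: bounded singularities.} A point of a cone of $\Sigma'$ is a unique
combination of the vectors $g$ of that cone. For each ray $\theta$, list the
vectors of class $\theta$ as $g_1,\ldots,g_s$, and let $a_1,\ldots,a_s$ be
their coefficients, as functions on the support of $\Sigma'$. Cut all cones
along the hyperplanes
$$N(a_j+\cdots+a_{j'})=c\,(a_1+\cdots+a_s),\qquad j\le j',\quad
c=1,\ldots,N-1.$$
Doing this for all $\theta$ gives a subdivision $\Sigma_N'$. It is projective,
as one sees from the sum of the absolute values of the cutting functions. On
the simplex $\sum a_j=N$ it induces the standard unimodular triangulation by
alcoves.

Mark the vectors $g$ of class $0$ and, for each $\theta$, the vectors
$\sum a_jg_j$ with $a_j\in\bN$, $\sum a_j=N$, for which the $g_j$ that occur
span a cone of $\Sigma'$. They lie in $\Lambda_N$, have coordinates $O(N)$, and
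generate the rays of the simplicial fan $\Sigma'_N$. Marked vectors in one cone
$\tau\in\Sigma'$ are the generators of a cone of $\Sigma_N'$ exactly when, for
each $\theta$, each sum $a_j+\cdots+a_{j'}$ varies by at most $1$ on those of
class $\theta$. The marked generators of a maximal cone inside $\tau$ are a
basis of
$$\Lambda_{N,\tau}=\Big\{\sum_{g\in\tau}a_gg:\ a_g\in\bZ,\ \
N\text{ divides}\sum_{g\text{ of class }\theta}a_g\ \text{ for each ray }\theta
\Big\}.$$

Let $v\in\Lambda_N\cap\bR\tau$. A fixed multiple $e_1v$ is an integral
combination of the $g\in\tau$, and
$\phi(e_1v)=\sum A_\theta h_\theta\in NH$, where $A_\theta$ is the sum of the
coefficients of class $\theta$. Since the $h_\theta$ are independent, $N$
divides $e_2A_\theta$ for a fixed $e_2$. So $ev\in\Lambda_{N,\tau}$, with
$e=e_1e_2$ independent of $N$. Therefore, for a cone $\rho\in\Sigma_N'$ with
marked generators $u_1,\ldots,u_k$,
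$$\bigoplus\bZ u_j\subset\Lambda_N\cap\bR\rho\subset\frac1e\bigoplus\bZ u_j.$$

Call the isomorphism class of the pair $(\rho,\Lambda_N\cap\bR\rho)$ the {\it
type} of $\rho$. It is determined by which of the vectors
$\frac1e\sum c_ju_j$, with integers $0\le c_j<e$, lie in $\Lambda_N$. So only
finitely many types occur, for all $N$ together. By Lemma \ref{semi}-(b), the
tuples $(N,u_1,\ldots,u_k)$ which give a cone of a prescribed type, with
relative interior in $\sigma_I^\circ$, form a semilinear set. Hence the number
of such cones is an eventual quasi-polynomial.

\smallskip

{\it Step 3: resolution.} It remains to refine the $\Sigma_N'$ to regular fans
by star subdivisions, in such a way that the subdivision of each cone depends
only on its type. Then $\nu_{I,k}$ will be a fixed linear combination of the
numbers found in Step 2.

First take the barycentric subdivision, at the sums of primitive generators.
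Color each ray by the dimension of the cone of which it is the barycenter. The
rays of any cone now have distinct colors, and there are finitely many types of
colored cones. If some type is not regular, take one whose multiplicity is
largest. In it choose a nonzero primitive lattice point $\sum x_jw_j$ with
$0\le x_j<1$, where the $w_j$ are the primitive generators. Let $\rho$ be the
face containing this point in its relative interior. For all $N$, star
subdivide at the corresponding point of every cone of the same colored type as
$\rho$, and give the new rays one new color. No two such cones are faces of a
common cone, so these subdivisions do not interfere. The chosen type
disappears, and the finitely many new types have smaller multiplicity. So the
process ends after a number of steps independent of $N$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{hodge}.} Take $Y_N=X_N(\Sigma_N)$. Let
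$E(\cdot)\in\bZ[a,b]$ denote the Hodge-Deligne polynomial. A $k$-dimensional
cone of $\Sigma_N$ with relative interior in $\sigma_I^\circ$ gives a locally
closed subset of $Y_N$ which is a Zariski locally trivial bundle over
$\pi_N^{-1}(D_I^\circ)$, with fiber $(\bC^*)^{\#I-k}$. These subsets partition
$Y_N$. Let $X_{N,J}$ be the reduced preimage of $D_J$ in $X_N$. By
inclusion-exclusion,
\begin{equation}\label{epoly}
E(Y_N)=\sum_{I,k}\nu_{I,k}(N)(ab-1)^{\#I-k}
\sum_{J\supset I}(-1)^{\#J-\#I}E(X_{N,J}).
\end{equation}

Locally, $X_{N,J}$ is an orbit closure in a simplicial toric variety, so it has
quotient singularities. By \cite{St}-section 1, its cohomology is pure and
$h^{p,q}(X_{N,J})=h^q(\Omega^{[p]}_{X_{N,J}})$, where $\Omega^{[p]}$ is the
sheaf of reflexive $p$-forms. The ideal of $X_{N,J}$ is generated by the
monomials $x^u$ with $u_i>0$ for some $i\in J$. So, by (\ref{eig}), the direct
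image of $\cO_{X_{N,J}}$ is the sum of the restrictions $L_\chi^{-1}|_{D_J}$
over those $\chi\in G_N^*$ with $\alpha_{\chi,i}=0$ for all $i\in J$. With the
sum over the same $\chi$,
$$(\pi_N)_*\Omega^{[p]}_{X_{N,J}}=\bigoplus_\chi
\Omega^p_{D_J}\Big(\log\sum_{\alpha_{\chi,j}\ne0}D_j|_{D_J}\Big)\otimes
L_\chi^{-1}.$$
Indeed, both sides are reflexive on $D_J$, and in codimension one the form
$x^{\alpha}dx/x$, $0\le\alpha<1$, is holomorphic on the cover exactly when
$\alpha\neq0$ (cf. \cite{EV}-Lemma 3.16).

Only finitely many sheaves of logarithmic forms appear here, each for a
semilinear set of pairs $(N,\chi)$. By Corollary \ref{coh} and Theorem
\ref{pres}-(c), $h^{p,q}(X_{N,J})$ is an eventual quasi-polynomial. By
(\ref{epoly}) and Lemma \ref{fan}, so is the coefficient
$(-1)^{p+q}h^{p,q}(Y_N)$ of $a^pb^q$ in $E(Y_N)$.\ \ $\square$

\end{document}
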